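\documentclass[12pt]{amsart}

\title[Automorphism groups of models of ZF]{Every group is the automorphism group of a model of ZF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\calA}{\mathcal A}
\newcommand{\pw}{\mathcal P}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\begin{abstract}
We prove that if $\ZF$ is consistent, then every group $G$ is the full automorphism group of a model of $\ZF$, and indeed of $\ZF+\DC$, in every uncountable cardinality at least $|G|$. The restriction to uncountable models is necessary.
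\end{abstract}

\maketitle

\noindent Which groups occur as the full automorphism group of a model of set theory? With the axiom of choice, the answer is known. Friedman observed that an automorphism of a model of $\ZFC$ is determined by its action on the ordinals (see \cite[p.~326]{Cohen}), so that the group must be right-orderable. Enayat \cite{Enayat} has recently proved that every right-orderable group does occur, in parallel with Schmerl's theorem \cite{Schmerl} for Peano arithmetic. Without the axiom of foundation the restriction disappears, for Daghighi, Golshani, Hamkins and Je\v r\'abek \cite{DGHJ} showed how to prescribe an arbitrary group of automorphisms for a universe generated over non-well-founded sets. The case of $\ZF$ itself, with foundation but without choice, has remained unsettled. Cohen \cite{Cohen} constructed a model of $\ZF$ with an automorphism of order two, and Morris \cite{Morris} proved that every countable group embeds in the automorphism group of some model of $\ZF$ (see the historical account in \cite{Enayat}). These results, however, control only a subgroup. Enayat \cite[Theorem~A]{Enayat} places the class of automorphism groups of models of $\ZF$ strictly above the class of right-orderable groups, and leaves open whether it is the class of all groups.

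In this article, we shall prove that it is, assuming only the consistency of $\ZF$. In fact, there is a single completion of $\ZF+\DC$ whose models of any given uncountable size $\kappa$ realize the automorphism groups of all structures of size at most $\kappa$, even as topological groups (theorem~\ref{Theorem.Main} and corollary~\ref{Corollary.EveryGroup}). The models can be taken to be $\omega$-models, if $\ZF$ has one. We shall also show that countable models do not suffice, since a countable model of $\ZF$ with fewer than continuum many automorphisms has a right-orderable automorphism group (theorem~\ref{Theorem.Countable}), and we shall determine the completions of $\ZF$ for which Friedman's observation is valid (theorem~\ref{Theorem.KW}).

\section{Automorphisms with and without foundation}

Our starting point is the method of \cite{DGHJ}. A \emph{Quine atom} is a set $a=\{a\}$, and in a universe generated by such atoms, each permutation of the atoms extends uniquely to an automorphism. To cut down the group, one chooses a relation on the atoms and adjoins, for each related pair, a witness $r_{a,b}=\seq{r_{a,b},a,b}$. The automorphisms of the resulting universe must respect the relation. Witnesses for a well-order make the atoms rigid, and similar witnesses for the Cayley graph of a group leave exactly that group. A back-and-forth system of partial isomorphisms between the generators is used in \cite{DGHJ} to verify elementarity. Related codings realize every group in finite set theory \cite{ESV}, and, given an inaccessible cardinal above the size of the group, as the group of all external automorphisms of a model of $\ZFC$ without foundation \cite[Theorem~B]{Enayat}.

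Foundation obstructs both parts of this method. First, there are no atoms. An automorphism of finite order fixes all ordinals, hence all sets of ordinals, all sets of sets of ordinals, and so on. Our substitutes for atoms will therefore lie on the nonstandard levels of a generic tower, in which each set on a successor level is determined by a generic subset of the level below. Towers of generic sets go back to Monro \cite{Monro}, and Shani \cite{Shani} used generic trees to continue them through limit stages. A partial isomorphism of the tower that is the identity below some nonstandard level can always be extended, at the price of lowering that level, and the price can be paid infinitely often. This will allow us to adjoin as many new generators as we like, without adding ordinals. Large models of $\ZF$ with only countably many ordinals were constructed earlier by Friedman \cite{Friedman}.

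Second, witnesses that the model can recognize do not suffice. The proof of theorem~\ref{Theorem.Countable} shows that in a countable model, one nontrivial automorphism fixing the ordinals always brings continuum many others. Our witness for a pair $a,b$ will instead be an \emph{uncountable} clique attached to $a$ and $b$ in a certain colored graph. The clique is not a set of the model, which sees only a generic coloring, but every automorphism preserving the coloring must respect its existence.

\section{Conventions on ill-founded models}\label{Section.Conventions}

Our metatheory is $\ZFC$. Models are sets, and countability is meant externally. We identify an element of a model with the collection of its members in that model, and we call a set or function \emph{internal} if it arises in this way. We write $\Aut(M/\Ord)$ for the group of automorphisms of $M$ fixing each ordinal of $M$. Automorphism groups carry the topology of pointwise convergence.

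An ordinal of a model is \emph{standard} if its predecessors are really well-ordered, and \emph{nonstandard} otherwise. A model of $\ZF$ is ill-founded just in case it has a nonstandard ordinal, and this can happen in an $\omega$-model. There is no least nonstandard ordinal, and so below each nonstandard ordinal there is a nonstandard successor ordinal. The supremum of an internal set of standard ordinals is standard.

We shall often use the fact that an automorphism fixing every member of a set fixes the set. In particular, an automorphism fixing the ordinals fixes every relation on ordinals, and consequently every set whose transitive closure is well-orderable in the model.

Forcing over a countable ill-founded model $N\models\ZFC$ is understood in the usual way. For an $N$-generic filter $G$, the extension $N[G]$ consists of the names in $N$ modulo the equalities forced by conditions in $G$. It contains $N$ as a transitive submodel with the same ordinals, it satisfies $\ZFC$ with a predicate for $N$, and the forcing theorem holds. For $z\in N[G]$, the class
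$$N(z)=\bigcup_{\alpha\in\Ord}L\bigl(V_\alpha^N\cup\TC(\{z\})\bigr),$$
computed in $N[G]$, is a model of $\ZF$ (see \cite{Grigorieff}).

\section{A generic tower of indiscernible sets}

Let us work for the moment in $\ZFC$. Fix an infinite ordinal $\eta$ and a cardinal $\lambda\geq\eta$, and let $\theta=(2^\lambda)^+$. A set is \emph{small} if it is in bijection with an ordinal below $\theta$. Notice that $\mu^{|\eta|}<\theta$ whenever $\mu<\theta$.

Trees may have many roots. We write $\ell(x)$ for the level of a node $x$ and $x\restrict\beta$ for its predecessor on level $\beta$. A \emph{branch} is a downward closed chain. A \emph{diagram} is a tree of height at most $\eta$, in which every branch of limit length $\delta<\eta$ has exactly one node above it on level $\delta$, together with
\begin{itemize}
\item a relation $x\lhd y$, which holds only if $\ell(y)=\ell(x)+1$, and
\item a color $c(x,y)\in\{0,\dots,5\}$ for each ordered pair of distinct nodes on a common level.
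\end{itemize}
A \emph{subdiagram} is a downward closed subset that is a diagram in the induced structure. An \emph{embedding} is an injection preserving levels, predecessors, colors, and both $\lhd$ and its negation. The image of an embedding is a subdiagram.

We shall need three elementary facts. First, if $\beta$ is a successor ordinal, then the set $E\restrict\beta$ of nodes of $E$ on levels below $\beta$ is a subdiagram. Second, any small set of nodes lies in a small subdiagram, obtained by closing downward and then adding the nodes directly above branches of limit length. The added nodes are maximal, and so they create no further such branches. Third, suppose that the intersection of two diagrams $E_1$ and $E_2$ is a common subdiagram. Their \emph{free amalgam} is $E_1\cup E_2$, with no additional instances of $\lhd$ and with color $0$ on the remaining pairs. This is a diagram, because each branch lies in $E_1$ or in $E_2$, and a branch lying in both has its limit in the intersection. Similarly, the union of two subdiagrams of a diagram is a subdiagram.

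\begin{theorem}\label{Theorem.Tower}
Let $N$ be a countable model of $\ZFC$, with $\eta$, $\lambda$ and $\theta$ chosen in $N$ as above. There is a countable model $M_0\models\ZF+\DC_\lambda$, containing $N$ as a transitive submodel with the same ordinals, and a diagram $X\in M_0$ with the following properties in $M_0$. Here $S$ denotes the sequence of length $\eta$ whose entry $S(\alpha)$ is the pair consisting of level $\alpha$ of $X$ and its coloring.
\begin{enumerate}
\item\label{item:shape} Each node $x$ of $X$ is the pair $\seq{\seq{x\restrict\beta:\beta<\ell(x)},m_x}$, where $m_x$ is a set of ordinals if $x$ is a root, and $m_x=\{y:y\lhd x\}$ otherwise.
\item\label{item:extend} Every small subset of $X$ lies in a small subdiagram. If $F$ is a subdiagram of a small diagram $E$, then every embedding $F\to X$ extends to an embedding $E\to X$.
\item\label{item:generate} Every set is definable from $S$, an element of $N$, and a small sequence of nodes of $X$.
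\item\label{item:indiscernible} If $E\of X$ is a small subdiagram and $h\colon E\to X$ is an embedding fixing the roots of $E$, then
$$\varphi(S,\nu,\vec x)\leftrightarrow\varphi(S,\nu,h\circ\vec x)$$
for every formula $\varphi$, every $\nu\in N$ and every $\vec x\in E^{<\theta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We force over $N$. A condition is a pair $p=\seq{E_p,f_p}$, where $E_p$ is a small diagram whose nodes are ordinals below $\theta$, and $f_p$ is a small partial function assigning a value $0$ or $1$ to pairs $\seq{u,\xi}$ with $u$ a root of $E_p$ and $\xi<\theta$. Let $q\leq p$ if $E_p$ is a subdiagram of $E_q$ and $f_p\of f_q$. The forcing is ${<}\theta$-closed: given a small descending sequence, take the union and put a new node above each branch of limit length below $\eta$ that lacks one, with color $0$ on the new pairs. Hence it adds no small sequences of elements of $N$.

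Let $G$ be $N$-generic, and work in $N[G]$, where we form $T=\bigcup_{p\in G}E_p$ and $f=\bigcup_{p\in G}f_p$. By density, every small subset of $\theta$ is contained in some $E_p$ with $p\in G$, and so $T$ is a diagram. Define by recursion on levels
$$a_u=\seq{\seq{a_{u\restrict\beta}:\beta<\ell(u)},m_u},$$
where $m_u=\{\xi:f(u,\xi)=1\}$ for a root $u$, and $m_u=\{a_v:v\lhd u\}$ otherwise. The map $u\mapsto a_u$ is injective, by induction on levels. Indeed, by density, distinct roots receive distinct sets of ordinals, and distinct nodes on a successor level have different sets of $\lhd$-predecessors, while distinct nodes on a limit level lie above different branches. Let $X=\{a_u:u\in T\}$, with the structure copied from $T$, and let $M_0=N(z)$, where $z=\seq{S,X^{<\theta}}$. Statement~(\ref{item:shape}) is immediate.

(\ref{item:generate}) Every element of $M_0$ belongs to some $L(Y)$ with $Y=V_\alpha^N\cup\TC(\{z\})$, and it is ordinal definable there from $Y$ and a finite sequence of elements of $Y$. Each element of $\TC(\{z\})$ is ordinal definable in $M_0$ from $S$ and a small sequence of nodes. By concatenating sequences, we see that every element of $M_0$ is ordinal definable in $M_0$ from $S$, some $\nu\in N$ and some $\vec x\in X^{<\theta}$. The ordinal coding the definition can be absorbed into $\nu$.

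It follows that $M_0$ is closed under small sequences in $N[G]$. Given such a sequence, choose parameters $\nu_i,\vec x_i$ for its entries. The sequence of the $\nu_i$ and the sequence of the lengths of the $\vec x_i$ are in $N$, and the concatenation of the $\vec x_i$ is in $X^{<\theta}$, and from these $M_0$ recovers the given sequence. Since $N[G]\models\ZFC$, this closure implies $\DC_\lambda$ in $M_0$, as well as the first assertion of~(\ref{item:extend}).

(\ref{item:extend}) For the second assertion, we may replace $E$ by an isomorphic copy in $N$, and the given embedding by the corresponding embedding $F\to T$, which is also in $N$. Some $p\in G$ contains its image. Any $q\leq p$ can be extended by freely amalgamating a copy of $E$ with $E_q$ over that image. So by genericity the embedding extends, and the resulting map into $X$ belongs to $M_0$ by closure.

(\ref{item:indiscernible}) Pull $E$, $h$ and $\vec x$ back to $T$, obtaining objects $E$, $h$ and $\vec u$ of $N$. Suppose that $p\in G$ forces that $\varphi(\dot S,\check\nu,\dot a_{\vec u})$ holds in $M_0$. We may assume that $E\cup h[E]\of E_p$. Each permutation $\pi\in N$ of $\theta$ acts on conditions by renaming nodes, leaving the second argument of $f_p$ alone. Renaming changes neither $S$ nor $M_0$, and so $\pi p$ forces that $\varphi(\dot S,\check\nu,\dot a_{\pi\circ\vec u})$ holds in $M_0$.

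Given $q\leq p$, choose $\pi\supseteq h$ sending $E_p\setminus E$ outside $E_q$. The diagrams of $\pi p$ and $q$ intersect in the common subdiagram $h[E]$. Since $h$ fixes roots, $f_{\pi p}$ agrees with $f_p$ at the roots of $h[E]$. Thus $\pi p$ and $q$ are compatible, by free amalgamation. It follows by genericity that $\pi p\in G$ for some $\pi\supseteq h$, and therefore $M_0\models\varphi(S,\nu,h\circ\vec x)$. The converse follows by considering $\neg\varphi$.
\end{proof}

\section{Universes generated over a larger tower}

Assume from now on that $N$ is ill-founded and that $\eta$ is nonstandard, and fix $M_0$, $X$ and $S$ as in theorem~\ref{Theorem.Tower}. The words \emph{internal} and \emph{small diagram} will refer to $M_0$. We aim to enlarge $X$ from the outside and to generate a new universe over the enlargement.

An \emph{external diagram} is a set $P$ equipped with levels, which are ordinals of $N$ below $\eta$, and with predecessor maps, a relation $\lhd$ between consecutive levels and a coloring, as for diagrams. We impose no requirement on branches. Embeddings are defined as before. An \emph{atlas} on an external diagram $P\supseteq X$ is a family of embeddings $d\colon D\to P$, called \emph{charts}, whose domains are small diagrams, such that:
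\begin{enumerate}
\item[(A1)] The ranges of the charts cover $P$, and the inclusion map of each small subdiagram of $X$ is a chart.
\item[(A2)] For any charts $d_1,d_2$ there are a chart $d$ and internal maps $h_1,h_2$ with $d_1=d\circ h_1$ and $d_2=d\circ h_2$.
\item[(A3)] For each chart $d\colon D\to P$ there is a nonstandard successor ordinal $\beta$ such that the restriction of $d$ to $D\restrict\beta$ is an internal embedding into $X$.
\end{enumerate}
A map into $P$ is \emph{tame} if it has the form $d\circ h$, with $d$ a chart and $h$ internal. A \emph{problem} is a pair $\seq{e,E'}$, where $E'$ is a small diagram, $e\colon E\to P$ is a tame embedding of an internal subdiagram $E\of E'$, and every node of $E'\setminus E$ has nonstandard level. A \emph{solution} is a tame embedding $E'\to P$ extending $e$. The atlas is \emph{rich} if every problem has a solution. A \emph{symmetry} of the atlas is an automorphism $\gamma$ of $P$, fixing $X$ pointwise, such that $d\mapsto\gamma\circ d$ permutes the charts.

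\begin{theorem}\label{Theorem.Generate}
Suppose that $P$ has a rich atlas with at most $\kappa$ charts, where $\kappa$ is infinite. Then there is an elementary extension $M\succ M_0$ of size at most $\kappa$, with no new ordinals, such that:
\begin{enumerate}
\item\label{item:nodes} The diagram $X$, as interpreted in $M$, is $P$.
\item\label{item:definable} Every element of $M$ is definable in $M$ from $S$, an element of $N$, and a sequence of nodes belonging to $M$.
\item\label{item:lift} The action of the symmetries on $P$ extends to an action on $M$ by automorphisms fixing $M_0$ pointwise. For each $w\in M$ there is a chart $d$ such that every symmetry $\gamma$ with $\gamma\circ d=d$ fixes $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $e\colon E\to P$ \emph{anchored} if $E$ is a small subdiagram of $X$ and $e$ is a tame embedding that is the identity below some nonstandard level. The anchored maps provide the back-and-forth system that we need.

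\begin{sublemma}\label{Lemma.Anchored}\
\begin{enumerate}
\item\label{item:directed} Any finitely many tame maps factor through a single anchored map by means of internal maps.
\item\label{item:forth} If $e\colon E\to P$ is anchored and $E'\supseteq E$ is a small subdiagram of $X$, then $e$ extends to an anchored map on $E'$.
\end{enumerate}
\end{sublemma}

\begin{proof}
(\ref{item:directed}) By (A2), it suffices to treat one chart $d\colon D\to P$. Take $\beta$ as in (A3). By theorem~\ref{Theorem.Tower}(\ref{item:extend}), the restriction of $d$ to $D\restrict\beta$ extends to an internal embedding $h\colon D\to X$. Then $e=d\circ h^{-1}$ is anchored and $d=e\circ h$.

(\ref{item:forth}) Suppose that $e$ is the identity below the nonstandard level $\beta$, and choose a nonstandard successor $\delta<\beta$. Extend $e$ by the identity to a map $g$ on the subdiagram $F=E\cup(E'\restrict\delta)$. This map is tame by (A1) and (A2). It is also an embedding. Indeed, a node of $F\setminus E$ has level below $\delta$, so its predecessors, and all nodes with which it could share a color or an instance of $\lhd$, have level at most $\delta$, and on those levels $g$ is the identity. Hence $\seq{g,E'}$ is a problem, and any solution is an extension of $e$ that is the identity below $\delta$.
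\end{proof}

For a small subdiagram $E\of X$, let $H(E)$ consist of the elements of $M_0$ that are definable there from $S$, an element of $N$ and an internal small sequence from $E$. By theorem~\ref{Theorem.Tower}, $M_0$ is the directed union of the sets $H(E)$.

Suppose that $e\colon E\to P$ and $e'\colon E'\to P$ are anchored and that $e=e'\circ h$ with $h$ internal. Then $h$ is unique, and it is an embedding fixing the roots. Define $\hat h\colon H(E)\to H(E')$ by sending the object defined by a formula from $S,\nu,\vec x$ to the object defined by the same formula from $S,\nu,h\circ\vec x$. By theorem~\ref{Theorem.Tower}(\ref{item:indiscernible}), applied to concatenated sequences, $\hat h$ is well-defined and preserves the truth in $M_0$ of every formula. It extends $h$, it fixes $S$ and the elements of $N$, and the operation $h\mapsto\hat h$ respects composition.

By lemma~\ref{Lemma.Anchored}(\ref{item:directed}), we have a directed system of structures $\seq{H(E),\in}$, indexed by the anchored maps $e\colon E\to P$. Let $M$ be its direct limit, with canonical maps $\hat e\colon H(E)\to M$. We claim that
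\begin{equation}\label{eq:truth}\tag{$*$}
M\models\varphi(\hat e(z_1),\dots,\hat e(z_n))\quad\text{if and only if}\quad M_0\models\varphi(z_1,\dots,z_n)
\end{equation}
for all $z_1,\dots,z_n\in H(E)$. We argue by induction on $\varphi$, where only the existential quantifier needs attention. A witness in $M$ lies in the range of $\hat e'$ for some $e'$ with $e=e'\circ h$, and then the induction hypothesis and the elementarity of $\hat h$ give a witness in $M_0$. Conversely, a witness in $M_0$ lies in $H(E')$ for some $E'\supseteq E$. By lemma~\ref{Lemma.Anchored}(\ref{item:forth}), $e$ extends to an anchored map $e'$ on $E'$, and $\hat e'$ carries the witness into $M$.

The inclusion maps of the small subdiagrams of $X$ are anchored, and by \eqref{eq:truth} they combine to give an elementary embedding of $M_0$ into $M$, which we regard as an inclusion. Since the empty map factors through every $e$, each $\hat e$ fixes $S$ and the elements of $N$. If $\hat e(z)$ is an ordinal, then so is $z$, and hence $\hat e(z)=z$. Thus $M$ has no new ordinals. There are at most $\kappa$ anchored maps and each $H(E)$ is countable, and so $|M|\leq\kappa$.

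For statement~(\ref{item:nodes}), identify $e(x)\in P$ with $\hat e(x)\in M$, whenever $e\colon E\to P$ is anchored and $x\in E$. By lemma~\ref{Lemma.Anchored}(\ref{item:directed}) and \eqref{eq:truth}, this is a well-defined embedding of all of $P$ into the diagram $X$ of $M$. It is onto, for if $\hat e(z)$ is a node, then so is $z$, and we may extend $e$ to have $z$ in its domain. Statement~(\ref{item:definable}) follows from \eqref{eq:truth} and the definition of $H(E)$.

For statement~(\ref{item:lift}), a symmetry $\gamma$ permutes the anchored maps by $e\mapsto\gamma\circ e$, preserving their domains and the factor maps between them. So it acts on the limit by $\hat e(z)\mapsto\widehat{\gamma\circ e}(z)$. This extends its action on $P$ and fixes $M_0$ pointwise. If $e=d\circ h$ for a chart $d$ with $\gamma\circ d=d$, then $\gamma$ fixes $\hat e(z)$.
\end{proof}

\section{Models with a prescribed automorphism group}

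We may now install the witnesses and prove the main theorem. Its hypothesis of ill-foundedness cannot be omitted, since a well-founded model of $\ZF$ is rigid.

\begin{theorem}\label{Theorem.Main}
Every countable ill-founded model $N$ of $\ZFC$ extends to a countable model $M_0$ of $\ZF+\DC$, with the same ordinals, having the following property. For every first-order structure $\calA$ and every uncountable cardinal $\kappa\geq|\calA|$, there is an elementary extension $M\succ M_0$ of size $\kappa$, with no new ordinals, such that
$$\Aut(M/\Ord)\cong\Aut(\calA)$$
as topological groups.
\end{theorem}

\begin{proof}
Let $M_0$ be as in the previous section. We may assume that $\calA$ is relational. We may also assume that its domain $A$ has size exactly $\kappa$, by adding a disjoint copy of $\seq{\kappa,<}$ with a new relation symbol. Let $\Gamma=\Aut(\calA)$.

Call a level $\alpha<\eta$ \emph{active} if it is a nonstandard successor ordinal, and for each active $\alpha$ choose a node $o_\alpha\in X$ on level $\alpha-1$. We shall construct external diagrams $P_0\of P_1\of\cdots$, with increasing atlases of size at most $\kappa$ and with coherent actions of $\Gamma$ by symmetries. Every chart $d$ will have \emph{finite support}, meaning that $\gamma\circ d=d$ for all $\gamma\in\Gamma$ fixing a suitable finite tuple from $A$. Consequently, every node will be fixed by the stabilizer of some tuple. Throughout, the only instances of $\lhd$ and the only nonzero colors are those that we specify.

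To form $P_0$, add to $X$ a child $t_\alpha$ of $o_\alpha$ for each active $\alpha$ and each finite tuple $t\in A^{<\omega}$. We call these nodes \emph{seeds}. The group fixes $X$ and acts on the seeds by $\gamma(t_\alpha)=(\gamma t)_\alpha$. A chart is obtained from a small subdiagram of $X$ and a finite list of distinct seeds whose parents lie in it: we attach corresponding leaves to the subdiagram inside $M_0$, and take the natural map into $P_0$. Attaching finitely many leaves on successor levels creates no branch of limit length, so the domain is a small diagram. All our requirements hold for $P_0$.

Suppose that $P_s$ has been constructed. We define four $\Gamma$-invariant relations, each holding only between nodes on a common active level $\alpha$, and each extending its version from the earlier stages.
\begin{itemize}
\item Well-order the $\Gamma$-orbits of $P_s$, with the new orbits after the old. Let $a\mathrel{R_0}b$ if the orbit of $a$ strictly precedes the orbit of $b$.
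\item Let $t_\alpha\mathrel{R_1}(t^\frown x)_\alpha$ and $\seq{x}_\alpha\mathrel{R_2}(t^\frown x)_\alpha$ for all $t\in A^{<\omega}$ and $x\in A$.
\item For each new orbit on level $\alpha$ not consisting of seeds, choose a member $b$ and a tuple $t$ whose stabilizer fixes $b$. Let $(\gamma t)_\alpha\mathrel{R_3}\gamma b$ for every $\gamma\in\Gamma$.
\end{itemize}
Here all orbits count as new when $s=0$. To form $P_{s+1}$, we add pairwise disjoint sets of new nodes of two kinds.
\begin{itemize}
\item For each problem $\seq{e,E'}$ of $P_s$, where $e\colon E\to P_s$, add a copy of $E'\setminus E$, called a \emph{batch}. Give it the predecessors, colors and instances of $\lhd$ that make the union of $e$ with the copying map an embedding of $E'$.
\item For each $i<4$ and each pair $a\mathrel{R_i}b$ in $P_s$, on level $\alpha$ say, add $\omega_1$ many children $w^s_{i,a,b,\xi}$ of $o_\alpha$, indexed by $\xi<\omega_1$. We call this set a \emph{block}. Give color $1$ to all pairs of distinct nodes in the block, and let $c(a,w)=c(w,b)=i+2$ for each $w$ in the block.
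\end{itemize}
An element $\gamma\in\Gamma$ sends the batch for $\seq{e,E'}$ to the batch for $\seq{\gamma\circ e,E'}$, respecting the copying maps, and sends $w^s_{i,a,b,\xi}$ to $w^s_{i,\gamma a,\gamma b,\xi}$.

A chart of $P_{s+1}$ is specified by a chart $d\colon D\to P_s$, a finite list of distinct problems of the form $\seq{d\circ h_k,E'_k}$ with $h_k$ internal, and a finite list of distinct new block nodes whose associated $a$, $b$ and $o_\alpha$ lie in the range of $d$. Inside $M_0$, freely amalgamate copies of the $E'_k$ with $D$ along the embeddings $h_k$, and attach leaves for the listed block nodes, with their prescribed colors. The result is a small diagram, and its natural map into $P_{s+1}$ is an embedding, which we take as the chart. Empty lists give the old charts.

Condition (A1) is clear. For (A2), factor the two charts of $P_s$ through a common one and merge the lists. Condition (A3) persists because the nodes added to $D$ form an internal set and have nonstandard levels, so that their least level, if there are any, is nonstandard. There are at most $\kappa$ problems and charts, since $M_0$ is countable. The group permutes the charts by acting on the data specifying them, and a support for $d$ is also a support for the new chart. This completes the recursion.

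Let $P=\bigcup_{s<\omega}P_s$, with the union of the atlases. Each problem of $P$ is a problem of some $P_s$ and is solved in $P_{s+1}$, and so the atlas is rich. The relations $R_i$ can be recovered from the coloring, as follows.

\begin{sublemma}\label{Lemma.Witness}
Let $a,b\in P$ lie on a common active level, and let $i<4$. Then $a\mathrel{R_i}b$ if and only if there is an uncountable set $W$ on that level such that all pairs of distinct nodes in $W$ have color $1$, and $c(a,w)=c(w,b)=i+2$ for all $w\in W$.
\end{sublemma}

\begin{proof}
If $a\mathrel{R_i}b$, then a block provides such a set. Conversely, given $W$, we may shrink it so that all its nodes appeared at the same stage. This is not stage $0$, since $X$ is countable and pairs of seeds have color $0$. Two nodes appearing at the same later stage have nonzero color only if they lie in the same batch or block, and batches are countable. So $W$ is contained in a single block, added for some $a'\mathrel{R_{i'}}b'$.

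Each node appearing after stage $0$ has nonzero color, in either direction, with only countably many nodes of earlier stages. Hence $a$ did not appear after the block. Nor did it appear at the same stage as the block, since then $c(a,w)$ would be $0$ or $1$. The only earlier node $x$ with $c(x,w)\neq0$ is $a'$, and so $a=a'$ and $i=i'$. In the same way, $b=b'$.
\end{proof}

\begin{sublemma}\label{Lemma.Level}
Every color-preserving permutation of an active level of $P$ is induced by a unique element of $\Gamma$.
\end{sublemma}

\begin{proof}
Let $\pi$ be such a permutation of level $\alpha$. By lemma~\ref{Lemma.Witness}, it preserves each $R_i$. The $\Gamma$-orbits on this level are the classes of $R_0$-incomparability, and $R_0$ well-orders them, and so $\pi$ maps each orbit onto itself. In particular, it permutes the seeds of each length, and we may define a permutation $\gamma$ of $A$ by $\pi(\seq{x}_\alpha)=\seq{\gamma x}_\alpha$. Using $R_1$ and $R_2$, we see by induction on the length of $t$ that $\pi(t_\alpha)=(\gamma t)_\alpha$. Thus $\gamma$ keeps every tuple within its $\Gamma$-orbit. It therefore preserves the relations of $\calA$ and their complements, and so $\gamma\in\Gamma$. The seeds also show that no other element of $\Gamma$ can induce $\pi$.

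Consider any remaining orbit $O$ on this level, with its chosen $b$ and $t$. Since the stabilizer of $t$ fixes $b$, for each $\delta\in\Gamma$ the node $\delta b$ is the only member of $O$ to which $(\delta t)_\alpha$ is $R_3$-related. Now $\pi(\delta b)$ lies in $O$ and $(\gamma\delta t)_\alpha\mathrel{R_3}\pi(\delta b)$, and so $\pi(\delta b)=\gamma\delta b$.
\end{proof}

Let $M$ be the model generated over $P$ by theorem~\ref{Theorem.Generate}. It has size exactly $\kappa$, as it contains the seeds. The action of $\Gamma$ gives a homomorphism $\Gamma\to\Aut(M/\Ord)$. Each element of $M$ is fixed by the stabilizer of some tuple from $A$, and conversely the stabilizer of a tuple $t$ is the stabilizer of the seed $t_\alpha$. So the homomorphism is injective and is a homeomorphism onto its image.

It remains to prove that it is surjective. There is a difficulty here, because we have not made $S$ definable, and so it is not evident that an automorphism must preserve the tower at all. We shall use two observations about an arbitrary $\rho\in\Aut(M/\Ord)$.
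\begin{enumerate}
\item[(a)] If $\rho$ fixes every node below level $\alpha$, then it fixes every node on level $\alpha$, and consequently it fixes $S(\alpha)$.
\item[(b)] If $\rho$ fixes every node on level $\alpha$, then it fixes every node below level $\alpha$.
\end{enumerate}
Both follow from the form of the nodes in theorem~\ref{Theorem.Tower}(\ref{item:shape}), which holds in $M$ by elementarity. For (b) we use also that every node has a node above it on each higher level, an instance of theorem~\ref{Theorem.Tower}(\ref{item:extend}).

Let $\sigma\in\Aut(M/\Ord)$. Both $S$ and $\sigma(S)$ are sequences of length $\eta$ in $M$, and $\sigma(S)(\beta)=\sigma(S(\beta))$. Let $\alpha$ be the first place at which they differ, as computed in $M$, or let $\alpha=\eta$ if they are equal. By (a) and external induction, $\sigma$ fixes all nodes on standard levels and all $S(\beta)$ with $\beta$ standard. So $\alpha$ is nonstandard, and there are active levels below it.

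For each active $\beta<\alpha$, the automorphism $\sigma$ fixes $S(\beta)$, and so it permutes level $\beta$ preserving colors. By lemma~\ref{Lemma.Level}, there is a unique $\gamma_\beta\in\Gamma$ such that $\gamma_\beta^{-1}\sigma$ fixes that level pointwise. By (b) and uniqueness, all the $\gamma_\beta$ are equal to a single $\gamma$. Let $\rho=\gamma^{-1}\sigma$. Every level $\xi$ with $\xi+1<\alpha$ lies below an active level $\beta<\alpha$, and so $\rho$ fixes it pointwise by (b). If $\alpha$ is a successor, then (a) handles level $\alpha-1$. Thus $\rho$ fixes all nodes below level $\alpha$.

If $\alpha<\eta$, then $\rho$ fixes $S(\alpha)$ by (a). So does $\gamma$, which fixes $M_0$ pointwise, and hence so does $\sigma$, contrary to the choice of $\alpha$. Therefore $\alpha=\eta$, and $\rho$ fixes $S$ and every node. It then fixes every sequence of nodes in $M$. It also fixes every element of $N$, since these have well-orderable transitive closures. By theorem~\ref{Theorem.Generate}(\ref{item:definable}), $\rho$ is the identity, and so $\sigma=\gamma$.
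\end{proof}

In order to control the full automorphism group, we need only begin with a model whose ordinals cannot move.

\begin{corollary}\label{Corollary.EveryGroup}
If\/ $\ZF$ is consistent, then there is a complete theory $T\supseteq\ZF+\DC$ such that for every uncountable cardinal $\kappa$:
\begin{enumerate}
\item\label{item:structures} The automorphism group of any structure of size at most $\kappa$ is topologically isomorphic to the automorphism group of a model of $T$ of size $\kappa$.
\item\label{item:groups} Every group of size at most $\kappa$ is isomorphic to the automorphism group of a model of $T$ of size $\kappa$.
\end{enumerate}
If\/ $\ZF$ has an $\omega$-model, then we may arrange that all these models are $\omega$-models.
\end{corollary}

\begin{proof}
In any model of $\ZFC+V=L$, the definable elements form a countable elementary submodel, which is pointwise definable. By the second incompleteness theorem, we may apply this to a model of $\ZFC+V=L+\neg\mathrm{Con}(\ZFC)$, and the resulting model $N$ has a nonstandard natural number. Let $T$ be the theory of the corresponding $M_0$. In each model $M$ provided by theorem~\ref{Theorem.Main} we have $L^M=N$, since $M\succ M_0$ has no new ordinals. So every ordinal of $M$ is definable, and $\Aut(M)=\Aut(M/\Ord)$. This proves~(\ref{item:structures}). Statement~(\ref{item:groups}) follows, because a group $G$ is isomorphic to the automorphism group of the structure on $G$ having the operations $x\mapsto xg$ for $g\in G$.

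For the last assertion, we need a pointwise definable ill-founded $\omega$-model $N$ of $\ZFC+V=L$. If there is no transitive model of $\ZFC$, take the definable elements of the constructible universe of any $\omega$-model of $\ZF$. Otherwise, do the same inside the least transitive model of $\ZFC$. That model contains an $\omega$-model of $\ZF$ by $\Sigma^1_1$ absoluteness, it contains no transitive model of $\ZFC$, and it is correct about well-foundedness.
\end{proof}

Since $\lambda$ may be chosen as large as we please in theorem~\ref{Theorem.Tower}, we may replace $\DC$ in theorem~\ref{Theorem.Main} by $\DC_\lambda$ for any given cardinal $\lambda$ of $N$. Thus, although the full axiom of choice confines the automorphism group to the right-orderable groups, dependent choice up to a fixed cardinal imposes no constraint.

\section{Models whose automorphisms are determined by the ordinals}

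Let us turn to the limitations. We shall show that both the uncountability of our models and the infinite height of the tower were unavoidable.

Working in $\ZF$, define the back-and-forth relations $\equiv^\mu_\beta$ on finite tuples from $V_\mu$ by recursion on the ordinal $\beta$. Let $\vec a\equiv^\mu_\beta\vec b$ if $\vec a\mapsto\vec b$ is a rank-preserving partial $\in$-isomorphism, and for every $\delta<\beta$ and $x\in V_\mu$ there is $y\in V_\mu$ with $\vec ax\equiv^\mu_\delta\vec by$, and likewise with $\vec a$ and $\vec b$ interchanged. These are equivalence relations. They become finer as $\beta$ increases, and also as $\mu$ increases, because a response $y$ must have the rank of $x$. Let $\vec a\equiv_\beta\vec b$ if $\vec a\equiv^\mu_\beta\vec b$ for all sufficiently large $\mu$.

If $\vec a\equiv_\beta\vec b$ and $\delta<\beta$, then for each $x$ there is $y$ with $\vec ax\equiv_\delta\vec by$. This is because the sets of suitable responses to $x$ are nonempty and decrease with $\mu$, and so they stabilize by replacement. We obtain two consequences for a model $M\models\ZF$ and tuples of standard finite length.
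\begin{enumerate}
\item[(i)] If $M$ is countable and $\vec a\equiv_\beta\vec b$ for a nonstandard $\beta$, then some element of $\Aut(M/\Ord)$ sends $\vec a$ to $\vec b$. To see this, go back and forth along a descending sequence of ordinals below $\beta$. The resulting automorphism preserves rank, and so it fixes the ordinals.
\item[(ii)] If $\sigma\in\Aut(M/\Ord)$, then $\vec a\equiv_\beta\sigma(\vec a)$ for every standard $\beta$. This follows by external induction on $\beta$, using $\sigma$ and $\sigma^{-1}$ to find the responses.
\end{enumerate}

\begin{theorem}\label{Theorem.Countable}
If a countable model $M\models\ZF$ has fewer than $2^{\aleph_0}$ automorphisms, then $\Aut(M)$ acts faithfully on the ordinals of $M$, and hence is right-orderable. In particular, no nontrivial finite group is the automorphism group of a countable model of $\ZF$.
\end{theorem}

\begin{proof}
By Kueker's theorem \cite{Kueker}, a countable structure with fewer than $2^{\aleph_0}$ automorphisms has a finite tuple $\vec p$ that is fixed only by the identity. Suppose toward a contradiction that $\sigma\in\Aut(M/\Ord)$ moves an element of $V_\mu^M$. In particular, $M$ is ill-founded.

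For distinct $a,b\in V_\mu^M$, fact (i) shows that $\vec pa\equiv_\beta\vec pb$ fails for every nonstandard $\beta$. The least $\beta$ for which it fails is therefore standard. These least ordinals form an internal set, whose supremum $\delta$ is standard. Thus $\vec pa\not\equiv_\delta\vec pb$ for all distinct $a,b\in V_\mu^M$, and by applying $\sigma$ we see that the same is true with $\sigma(\vec p)$ in place of $\vec p$. By (ii), it follows that $\sigma(a)$ is the unique $b\in V_\mu^M$ with $\vec pa\equiv_\delta\sigma(\vec p)b$. So the restriction of $\sigma$ to $V_\mu^M$ is definable in $M$ from parameters, and by $\in$-induction in $M$ it is the identity, a contradiction.

Finally, a group acting faithfully on a linear order is right-orderable, and in particular torsion-free (see \cite{Schmerl}).
\end{proof}

For a natural number $n$, the generalized Kinna--Wagner principle $\KW_n$ of Monro \cite{Monro} asserts that every set injects into the iterated power set $\pw^n(\alpha)$ of some ordinal $\alpha$. Thus $\KW_0$ is the axiom of choice.

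\begin{theorem}\label{Theorem.KW}
The following are equivalent for any complete consistent theory $T\supseteq\ZF$ in the language of set theory.
\begin{enumerate}
\item\label{item:faithful} In every model of $T$, the only automorphism fixing all ordinals is the identity.
\item\label{item:kw} $T$ proves $\KW_n$ for some natural number $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(\ref{item:kw})\to(\ref{item:faithful})$ is Friedman's argument. An automorphism fixing the ordinals fixes each element of $\pw^n(\alpha)$, and hence each subset of $\pw^n(\alpha)$ and each binary relation on it. Under $\KW_n$, every set $x$ is definable from such a subset and relation, namely from a copy of $\seq{\TC(\{x\}),\in}$.

Conversely, assume~(\ref{item:faithful}). If $T$ proved for every $n$ that there are distinct $a,b$ with $a\equiv_nb$, then by compactness some countable model of $T$ would have distinct $a\equiv_kb$ for a nonstandard natural number $k$, contradicting (i). So for some $n$, the theory $T$ proves that $a\equiv_nb$ implies $a=b$.

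Now argue in $T$. Given a set $Y$, by replacement there is an infinite $\mu$ with $Y\of V_\mu$ such that $\equiv_n^\mu$ separates the elements of $Y$. For tuples from $V_\mu$, let $\tp_0(\vec a)$ be an ordinal coding the ranks and the atomic type of $\vec a$, and let
$$\tp_{m+1}(\vec a)=\{\tp_m(\vec ax):x\in V_\mu\}.$$
By induction on $m$, the equality $\tp_m(\vec a)=\tp_m(\vec b)$ implies $\vec a\equiv^\mu_m\vec b$. Hence $\tp_n$ injects $Y$ into $\pw^n(\alpha)$ for some ordinal $\alpha$, and $\KW_n$ holds.
\end{proof}

Some choice principles therefore restrict the automorphism group just as the axiom of choice does, while dependent choice does not restrict it at all. Our methods do not locate the principles concerning linear orders.

\begin{question}
Is every group the automorphism group of a model of $\ZF$ in which every set can be linearly ordered? Can the model satisfy the Boolean prime ideal theorem?
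\end{question}

A linear order of the universe that is definable without parameters makes the automorphism group right-orderable. An automorphism need not preserve any particular linear order of a set, however, and so that argument does not apply when the orders merely exist.

\end{document}
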